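\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Monotone Paths on Cross-Polytopes via Tent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotone path polytope (MPP) of Billera and Sturmfels organizes the increasing paths on a polytope. Black and De Loera computed it for generically oriented cross-polytopes by classifying coherent cellular strings. We give a short proof of their theorem straight from the definition of the MPP. The vertices and the facets are found together, by writing a concave piecewise linear function of one variable as a sum of tent functions. A single incidence rule then gives the face lattice and a second realization, and a single argument gives the diameters of both the MPP and the flip graph.
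\end{abstract}

\maketitle

\section{Introduction}

Billera and Sturmfels \cite{BS} attached a \emph{fiber polytope} to every projection of polytopes by averaging the sections of the projection (see \cite[Lecture 9]{Ziegler} and the survey \cite{Reiner}). When the projection is a linear functional, the result is called a \emph{monotone path polytope} (MPP). Simplices give combinatorial cubes, and cubes give permutahedra \cite{BS}. Later work treats cyclic polytopes \cite{ADRS} and hypersimplices \cite{MSS,Poullot}. The usual way to compute an MPP is to classify the coherent cellular strings, which index its faces by a theorem of \cite{BS}.

Black and De Loera \cite{BD} did this for the \emph{cross-polytope} $\diamond^n=\conv\{\pm e_1,\dots,\pm e_n\}$, and Juhnke and Poullot \cite{JP} later refined the resulting path counts by length. We know of no other proof of the main theorem of \cite{BD}. In this note we give one that needs neither cellular strings nor any theorem about fiber polytopes.

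Fix $n\ge2$ and a linear functional $\varphi$ on $\R^n$ that is \emph{generic}, meaning injective on the vertices of $\diamond^n$. Put $e_{-k}=-e_k$ and $a_k=\varphi(e_k)$, so that $a_{-k}=-a_k$, and let $I=\{\pm1,\dots,\pm(n-1)\}$. Let $\cS$ be the family of nonempty subsets of $I$ that contain no pair $\{k,-k\}$, ordered by inclusion. The map $S\mapsto\chi_S=\sum_{k\in S}e_k\in\R^{n-1}$ identifies $\cS$ with the \emph{sign poset} $\{0,+,-\}^{n-1}\setminus\{\mathbf 0\}$. We write $\cE$ for the set of maximal elements of $\cS$. These are the sets $\{\varepsilon(k)k:k\in[n-1]\}$ with $\varepsilon:[n-1]\to\{\pm1\}$. Finally, $C_{n-1}=[-1,1]^{n-1}$, and $P^\Delta$ is the polar of $P$.

\begin{theorem}[Black and De Loera {\cite[Theorem 1.1]{BD}}]\label{thm:main}
Let $\varphi$ be generic and let $M=MPP_\varphi(\diamond^n)$. In parts (a) and (b), suppose that $0<a_1<\dots<a_n$.
\begin{enumerate}
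\item[(a)] The vertices of $M$ are the points
\begin{equation}\label{eq:vertex}
v_S=\sum_{j=1}^{k}\frac{a_{i_{j+1}}-a_{i_{j-1}}}{4a_n}\,e_{i_j}-\frac{a_{i_1}+a_{i_k}}{4a_n}\,e_n,
\end{equation}
where $S=\{i_1<\dots<i_k\}$ runs over $\cS$, and $i_0=-n$, $i_{k+1}=n$.

\item[(b)] For $i\in E\in\cE$, define a linear functional on the basis $\{e_k:k\in E\cup\{n\}\}$ by
\[
\varphi_{i,E}(e_k)=\begin{cases}
-a_k-a_n&\text{if }k\le i,\\[2pt]
\frac{a_i+a_n}{a_n-a_i}(a_k-a_n)&\text{if }k\ge i.
\end{cases}
\]
Then, with exactly one inequality for each facet,
\[
M=\left\{x\in\R^n:\varphi(x)=0\text{ and }\varphi_{i,E}(x)\ge-\tfrac12(a_i+a_n)\text{ whenever }i\in E\in\cE\right\}.
\]

\item[(c)] The face lattice of $M$ is isomorphic to the lattice of intervals of $\cS$. The boundary of $M$ is combinatorially equivalent to the complex of all unit cubes of dimension at most $n-2$ whose vertices lie in $\{0,\pm1\}^{n-1}\setminus\{\mathbf 0\}$.

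\item[(d)] The polytopes $M$ and $(C_{n-1}+\diamond^{n-1})^\Delta$ are combinatorially equivalent.

\item[(e)] For $0\le m\le n-2$,
\[
f_m(M)=\sum_{k=1}^{n-m-1}\binom{n-1}{k,\,m,\,n-k-m-1}2^{k+m}.
\]
There are $3^{n-1}-1$ vertices, one for each nonzero sign vector.

\item[(f)] If $n\ge3$, two vertices of $M$ are adjacent exactly when their sign vectors are at taxicab distance $1$, and $\diam(M)=2(n-1)=(n-1)\diam(\diamond^n)$.

\item[(g)] There are $(2^{2n-1}-2)/3$ monotone paths on $\diamond^n$. If $n\ge3$, some of them are incoherent, the flip graph has diameter $2(n-1)$, and the largest flip distance from a path to its nearest coherent path is $n-2$.
\end{enumerate}
\end{theorem}

This statement makes three corrections to the February 2021 arXiv text of \cite{BD}, to which all our comparisons refer. First, for $k=1$ the vertex formula printed there gives a nonzero multiple of $e_n$, although $M\subseteq\ker\varphi$. Formula \eqref{eq:vertex} is what the averaging prescribed in its proof yields. Second, the right-hand side in (b) is printed without the factor $\frac12$, and so describes $2M$. Third, the hypothesis $n\ge3$ is needed where we impose it. For $n=2$ the MPP is a segment, both paths are coherent, and both diameters are $1$.

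Black and De Loera named polytopes of this combinatorial type \emph{signohedra}. Our proof is organized around one rule:
\begin{equation}\label{eq:rule}
\text{the inequality indexed by $(i,E)$ is tight at the point indexed by $S$}\iff i\in S\subseteq E.
\end{equation}
For $M$, the inequality says that a function lying below a tent of height $1$ has average at most $\frac12$. No further inequalities are needed, because the upper boundary of a planar shadow of $\diamond^n$ is, after a shear, a positive combination of tents. For $(C_{n-1}+\diamond^{n-1})^\Delta$, the rule is checked by one inner product. Parts (a)--(e) then follow from \eqref{eq:rule}. This replaces the correspondence between faces and coherent strings, the inductive construction in \cite{BD} of a functional for each such string, and the separate study of the faces of $C_{n-1}+\diamond^{n-1}$. The diameters in (f) and (g) come from one lemma with two cases.

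Several ingredients are not new. The functionals $\varphi_{i,E}$ and the coordinates for $(C_{n-1}+\diamond^{n-1})^\Delta$ are from \cite{BD}, where it is also noted that (d) follows from (c) and Bj\"orner's work on antiprisms \cite{Bjorner}. Optimizing over an MPP by means of a planar shadow goes back to \cite{BS}. The expansion of a concave function in tents is classical, and underlies the fact that the secondary polytope of points on a line is a combinatorial cube \cite[Chapter 7]{GKZ}. What we add is the use of this expansion as a linear programming certificate that proves the lists of vertices and facets complete at the same time.

\section{Background}\label{sec:bg}

We use only basic facts about faces and polarity, as in \cite[Lecture 2]{Ziegler}. In particular, if a polytope is the convex hull of a finite set, then each face is the convex hull of the points of that set lying on it. If a polytope is given by finitely many inequalities, then making some of them tight gives a face, and all nonempty faces arise this way. The proper faces of $\diamond^n$ are the simplices spanned by sets of vertices with no antipodal pair.

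\begin{defn}[\cite{BS}]
Let $P$ be a polytope and $\varphi$ a linear functional with $\varphi(P)=[\alpha,\beta]$, where $\alpha<\beta$. A \emph{section} is a measurable map $\gamma:[\alpha,\beta]\to P$ with $\varphi(\gamma(t))=t$ for all $t$. Its \emph{average} is $\frac1{\beta-\alpha}\int_\alpha^\beta\gamma(t)\,dt$. The \emph{monotone path polytope} $MPP_\varphi(P)$ is the convex hull of the averages of all sections.
\end{defn}

\begin{defn}
Suppose that $\varphi$ is injective on the vertices of $P$. A \emph{monotone path} is an edge path from the lowest vertex to the highest along which $\varphi$ increases. Parametrized by $\varphi$, it is a section. It is \emph{coherent} if its average is a vertex of $MPP_\varphi(P)$. Two monotone paths are adjacent in the \emph{flip graph} if they agree except for running along opposite sides of one $2$-dimensional face.
\end{defn}

Coherence is also often defined by asking that some linear functional $c$ have a unique maximizer on each fiber of $\varphi$, and that these maximizers form the path. The definitions agree \cite{BS}. Indeed, for such a path, the average of a section maximizes $c$ exactly when the section equals the path almost everywhere. Moreover, each vertex of the MPP is exposed by a generic $c$, and a generic $c$ does select a path in this way.

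\section{Signohedra: Tent Functions on Cross-Polytopes}\label{sec:signo}

Since $\varphi$ is generic, the numbers $|a_1|,\dots,|a_n|$ are distinct and nonzero. A signed permutation of the coordinates preserves $\diamond^n$ and carries along sections, averages, paths, and flips. So we assume from now on that $0<a_1<\dots<a_n$. A monotone path then runs from $e_{-n}$ to $e_n$, and we identify it with the set $S\subseteq I$ of indices of its inner vertices.

\begin{lemma}\label{lem:paths}
A set $S\subseteq I$ is a monotone path if and only if it has a unique element of least absolute value. In particular, every $S\in\cS$ is a monotone path. The average of any monotone path $S$ is the point $v_S$ given by \eqref{eq:vertex}.
\end{lemma}

\begin{proof}
The set $S$ fails to be a path exactly when two consecutive elements of $S\cup\{\pm n\}$ are opposite. This means that $S$ is empty or that its least absolute value occurs twice. The average of a path $\{i_1<\dots<i_k\}$ is
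\[
\frac1{2a_n}\sum_{j=0}^k(a_{i_{j+1}}-a_{i_j})\frac{e_{i_j}+e_{i_{j+1}}}2,
\]
and collecting terms gives \eqref{eq:vertex}.
\end{proof}

For $i\in I$, the \emph{tent function} with peak at $a_i$ is
\[
\tau_i(t)=\min\left\{\frac{a_n+t}{a_n+a_i},\ \frac{a_n-t}{a_n-a_i}\right\},\qquad -a_n\le t\le a_n.
\]
It is concave, vanishes at $\pm a_n$, and is positive in between. Its graph bounds a triangle of height $1$, so its average is $\frac12$. For each pair $(i,E)\in I\times\cE$, define a linear functional $\psi_{i,E}$ on $\R^n$ by
\[
\psi_{i,E}(e_n)=0,\qquad \psi_{i,E}(e_k)=\tau_i(a_k)\quad\text{for }k\in E.
\]

\begin{lemma}\label{lem:tent}
The inequality $\psi_{i,E}\le\frac12$ holds on $M$. For a monotone path $S$, it is tight at $v_S$ if and only if $i\in S\subseteq E$.
\end{lemma}

\begin{proof}
We have $\psi_{i,E}(e_k)=\tau_i(a_k)$ for $k\in E\cup\{\pm n\}$, while $\psi_{i,E}(e_k)<0<\tau_i(a_k)$ for $k\in I\setminus E$. So the concave function $\tau_i\circ\varphi-\psi_{i,E}$ is nonnegative at the vertices of $\diamond^n$, and hence on all of $\diamond^n$. Thus $\psi_{i,E}(\gamma(t))\le\tau_i(t)$ for every section $\gamma$, and averaging proves the inequality.

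Let $\gamma$ be the path $S$. By continuity, the inequality is tight at $v_S$ exactly when $\psi_{i,E}\circ\gamma=\tau_i$. Evaluating at $a_k$ for $k\in S$ shows that this requires $S\subseteq E$. When $S\subseteq E$, the function $\psi_{i,E}\circ\gamma$ linearly interpolates $\tau_i$ at the nodes $a_k$ with $k\in S\cup\{\pm n\}$. It equals $\tau_i$ exactly when the peak $a_i$ is a node.
\end{proof}

The next theorem is the main step. It shows that no vertex and no inequality is missing.

\begin{theorem}\label{thm:double}
We have
\[
M=\conv\{v_S:S\in\cS\}=\left\{x\in\ker\varphi:\psi_{i,E}(x)\le\tfrac12\text{ for all }(i,E)\in I\times\cE\right\}.
\]
\end{theorem}

\begin{proof}
Call the last set $H$. The interval $[-a_n,a_n]$ has midpoint $0$, so $M\subseteq\ker\varphi$. Lemmas \ref{lem:paths} and \ref{lem:tent} therefore give $\conv\{v_S:S\in\cS\}\subseteq M\subseteq H$. By hyperplane separation, it suffices to show that every nonzero linear functional $c$ on $\ker\varphi$ is maximized over $H$ at some $v_S$ with $S\in\cS$.

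Extend $c$ to $\R^n$ by $c(e_n)=0$, and let $g:[-a_n,a_n]\to\R$ be the function whose graph is the upper boundary of the polygon $\conv\{(a_k,c(e_k)):k\in I\cup\{\pm n\}\}$. It is concave and piecewise linear, and $g(\pm a_n)=0$. Let $S\subseteq I$ index its interior breakpoints. Then
\begin{equation}\label{eq:envelope}
c(e_k)\le g(a_k)\quad\text{for all }k\in I,\qquad\text{with equality for }k\in S.
\end{equation}
Since $c\ne0$, some $c(e_k)$ is positive, so $g>0$ on $(-a_n,a_n)$. Hence $S$ is nonempty and $c(e_k)>0$ for all $k\in S$. As $c(e_{-k})=-c(e_k)$, it follows that $S\in\cS$.

For $i\in S$, choose $\lambda_i>0$ so that the slopes of $\lambda_i\tau_i$ and $g$ drop by the same amount at $a_i$. Then
\begin{equation}\label{eq:tents}
g=\sum_{i\in S}\lambda_i\tau_i,
\end{equation}
because the difference of the two sides is affine and vanishes at $\pm a_n$.

Now consider the linear functionals $\omega$ with $\omega(e_n)=0$ and $\omega(e_k)\le g(a_k)$ for all $k\in I$. In the coordinates $\omega(e_1),\dots,\omega(e_{n-1})$ they form the box $\prod_{k=1}^{n-1}[-g(-a_k),g(a_k)]$. This box has one corner $\omega_E$ for each $E\in\cE$, given by $\omega_E(e_k)=g(a_k)$ for $k\in E$. By \eqref{eq:envelope}, $c$ lies on the face of the box whose corners are the $\omega_E$ with $E\supseteq S$. By \eqref{eq:tents}, $\omega_E=\sum_{i\in S}\lambda_i\psi_{i,E}$. So $c$ is a nonnegative combination of the functionals $\psi_{i,E}$ with $i\in S\subseteq E$. Each of these is maximized over $H$ at $v_S$ by Lemma \ref{lem:tent}, and therefore so is $c$.
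\end{proof}

The faces can now be read off from the incidence rule. The \emph{lattice of intervals} of $\cS$ consists of the sets $[A,B]=\{S:A\subseteq S\subseteq B\}$ for $A\subseteq B$ in $\cS$, together with $\emptyset$ and $\cS$, ordered by inclusion.

\begin{lemma}\label{lem:faces}
Let $Q=\conv\{q_S:S\in\cS\}$ be a polytope that is cut out of a vector space by linear inequalities indexed by $I\times\cE$, and suppose that \eqref{eq:rule} holds. Then $F\mapsto\{S:q_S\in F\}$ is an isomorphism from the face lattice of $Q$ to the lattice of intervals of $\cS$. The face corresponding to $[A,B]$ has dimension $|B\setminus A|$.
\end{lemma}

\begin{proof}
A face is the convex hull of the $q_S$ on it, so the map is an order isomorphism onto its image. A nonempty family of inequalities $(i_1,E_1),\dots,(i_r,E_r)$ is tight at $q_S$ exactly when
\[
\{i_1,\dots,i_r\}\subseteq S\subseteq E_1\cap\dots\cap E_r,
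\]
and this condition defines an interval or the empty set. Every interval $[A,B]$ occurs: take all pairs $(i,E)$ with $i\in A$ and $E\supseteq B$. The dimension of a face is the length of a longest chain of its nonempty faces, which for $[A,B]$ is $|B\setminus A|$.
\end{proof}

By Lemma \ref{lem:tent} and Theorem \ref{thm:double}, Lemma \ref{lem:faces} applies to $M\subseteq\ker\varphi$ with $q_S=v_S$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The vertices correspond to the intervals $[S,S]$. So they are the points $v_S$ with $S\in\cS$, and these points are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The facets correspond to the maximal intervals $[\{i\},E]$ with $i\in E\in\cE$. They have dimension $n-2$, so $M$ is full-dimensional in $\ker\varphi$ and is cut out of it by the facet inequalities. By Lemma \ref{lem:tent}, the inequality of the facet $[\{i\},E]$ is $\psi_{i,E}\le\frac12$. It remains to note that $\varphi_{i,E}=-(a_i+a_n)\psi_{i,E}$.
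\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The first claim is Lemma \ref{lem:faces}. The unit cubes with vertices in $\{0,\pm1\}^{n-1}$ are the products of factors $\{0\}$, $\{1\}$, $\{-1\}$, $[0,1]$, and $[-1,0]$. Such a cube has vertex set $\{\chi_S:A\subseteq S\subseteq B\}$, where $A$ records the signed positions of the factors $\{1\}$ and $\{-1\}$, and $B\setminus A$ records those of the segments. It avoids $\mathbf 0$ exactly when $A\ne\emptyset$, and then its dimension is at most $n-2$. Thus the cubes of the complex also correspond to the intervals of $\cS$, with the same inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
The polytope $K=C_{n-1}+\diamond^{n-1}$ is the convex hull of the points $\chi_E+e_i$ with $(i,E)\in I\times\cE$. It is also the set of points $x$ within taxicab distance $1$ of the cube. That distance is
\[
\sum_{k=1}^{n-1}\max\{|x_k|-1,0\}=\max_{S\in\cS\cup\{\emptyset\}}\bigl(\langle\chi_S,x\rangle-|S|\bigr).
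\]
So $K=\{x:\langle q_S,x\rangle\le1\text{ for all }S\in\cS\}$, where $q_S=\chi_S/(|S|+1)$. Taking polars of the two descriptions gives
\[
K^\Delta=\conv\{q_S:S\in\cS\}=\{y:\langle\chi_E+e_i,y\rangle\le1\text{ for all }(i,E)\in I\times\cE\}.
\]
Now $\langle\chi_E,\chi_S\rangle\le|S|$ with equality exactly when $S\subseteq E$, and $\langle e_i,\chi_S\rangle\le1$ with equality exactly when $i\in S$. Hence \eqref{eq:rule} holds, and Lemma \ref{lem:faces} gives $K^\Delta$ the same face lattice as $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(e)]
To specify an interval $[A,B]$ with $|A|=k\ge1$ and $|B\setminus A|=m$, choose disjoint subsets of $[n-1]$ of sizes $k$ and $m$, and then a sign for each of their $k+m$ elements. Summing over $k$ gives $f_m(M)$. By (a), $f_0(M)=|\cS|=3^{n-1}-1$.
\end{proof}

It remains to study the two graphs. For $S,T\subseteq I$, let $d(S,T)$ be the size of their symmetric difference. For $S,T\in\cS$ this is the taxicab distance between $\chi_S$ and $\chi_T$.

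\begin{lemma}\label{lem:diam}
Let $n\ge3$. Let $G$ be the graph whose vertex set is either $\cS$ or the set of all monotone paths, with $S$ and $T$ adjacent when $d(S,T)=1$. Then $G$ has diameter $|I|=2(n-1)$.
\end{lemma}

\begin{proof}
The vertices $\{1,\dots,n-1\}$ and $\{-1,\dots,-(n-1)\}$ differ in $|I|$ elements, which gives the lower bound. For the upper bound we use the following observation.
\begin{itemize}
\item[$(*)$] If $X$ and $Y$ are vertices of $G$, and $p\in\{1,-1\}$ satisfies $p\in X$ and $-p\notin Y$, then a walk of length $d(X,Y)$ joins $X$ to $Y$.
\end{itemize}
To see this, delete the elements of $X\setminus Y$ other than $p$, then insert the elements of $Y\setminus X$, and finally delete $p$ if $p\notin Y$. Until that final deletion, each set contains $p$, omits $-p$, and lies in $X$ or in $Y\cup\{p\}$. So it is a monotone path by Lemma \ref{lem:paths}, and it belongs to $\cS$ if $X$ and $Y$ do.

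Let $S$ and $T$ be vertices of $G$. Suppose first that $-p\notin S\cup T$ for some $p\in\{1,-1\}$. Then $U=S\cup\{p\}$ is a vertex, and $(*)$ joins it to both $S$ and $T$. The total length is $d(S,U)+d(U,T)\le1+(|I|-1)$.

Otherwise, since no path contains both $1$ and $-1$, we may assume that $1\in S$ and $-1\in T$. Put $R=\{k\in S:|k|\ge3\}$. By $(*)$, we can walk from $S$ to $T$ through either of the vertices $U=R\cup\{2\}$ and $U'=R\cup\{-2\}$. The two walks have combined length
\[
d(S,U)+d(U,T)+d(S,U')+d(U',T).
\]
Each of $\pm1$ and $\pm2$ is counted in exactly two of these four terms, and any other element of $I$ can be counted only in the two terms involving $T$. So the sum is at most $2|I|$, and one of the walks has length at most $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(f)]
As $n\ge3$, the edges of $M$ are proper faces, and they correspond to the intervals $[A,B]$ with $|B\setminus A|=1$. So $v_S$ and $v_T$ are adjacent exactly when $d(S,T)=1$. Lemma \ref{lem:diam} gives the diameter, and $\diam(\diamond^n)=2$.
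\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(g)]
By Lemma \ref{lem:paths}, a path with least absolute value $k$ consists of one of $\pm k$ together with an arbitrary subset of $\{j\in I:|j|>k\}$. So the number of paths is
\[
\sum_{k=1}^{n-1}2\cdot4^{n-1-k}=\frac{2^{2n-1}-2}3.
\]

The paths in $\cS$ are coherent by (a). Any other path $S$ lies in no $E\in\cE$, so by Lemma \ref{lem:tent} none of the inequalities defining $M$ is tight at $v_S$. Thus $v_S$ is not a vertex, and the coherent paths are exactly the members of $\cS$.

Now let $n\ge3$. The $2$-faces of $\diamond^n$ are the triangles on three pairwise adjacent vertices. So two paths differ by a flip exactly when one is obtained from the other by inserting a vertex. Lemma \ref{lem:diam} therefore gives the diameter of the flip graph.

Finally, suppose that a path $S$ contains exactly $r$ pairs $\{k,-k\}$. A flip destroys at most one pair, so at least $r$ flips are needed to reach $\cS$. The element of least absolute value belongs to no pair, so by Lemma \ref{lem:paths} we can delete one element from each pair in turn and reach $\cS$ in $r$ flips. No path contains $\{1,-1\}$, so $r\le n-2$. Equality holds for $I\setminus\{-1\}$, which is in particular an incoherent path.
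\end{proof}

\end{document}
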